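\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\waste}{\mathsf{waste}}
\newcommand{\Extract}{\textsc{extract}}

\title{Tight bounds for selection and a refutation of Yao's hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ elements of an unknown total order, we want to find the one that has exactly $k$ larger elements, using as few comparisons as possible in the worst case. Classical results place the answer between $n+k\log(n/k)-O(k)$ and $n+k\log n$. We show that each bound is correct up to $O(k)$, in different ranges. If $k\ge\log^3 n$, then $n+k\log(n/k)+O(k)$ comparisons suffice. If $n$ is sufficiently large in terms of $k$, then $n+k\log n-6k$ comparisons are necessary. The second result disproves the hypothesis of Yao (1974) that extra elements never make it cheaper to find an element with prescribed numbers of larger and smaller ones.
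\end{abstract}

\section{Introduction}

To find the second best of $n$ players, play a knockout tournament and then a second one among those who lost to the winner. This takes $n-2+\lceil\log n\rceil$ games, and Kislitsyn proved that no schedule does better; see~\cite[Section 5.3.3]{Knuth} for the history. All logarithms in this paper are binary.

More generally, let $V(n,k)$ be the worst-case number of comparisons needed to find the element with exactly $k$ larger ones. Hadian and Sobel~\cite{HS} replayed a tournament $k$ times, and Fussenegger and Gabow~\cite{FG} counted the leaves of a decision tree. Their results are
\begin{equation}\label{eq:classical}
n-k-1+\log\binom nk\;\le\;V(n,k)\;\le\;n-k-1+k\lceil\log(n-k+1)\rceil .
\end{equation}
For $k\le n/2$ the two sides differ by $k\log k\pm O(k)$, which is the cost of sorting the $k$ larger elements. So the question is whether selection can avoid paying for their order. Both bounds have been refined~\cite{BJ,Kirkpatrick,RH,Yap}, but as far as we know the question has remained open for fixed $k$ and large $n$. For $k=\alpha n$ with $\alpha$ a small constant, Dor and Zwick~\cite{DZalpha} reduced the gap to $O(k\log\log(1/\alpha))$.

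A second question goes back to Yao~\cite{Yao}. Suppose that we want any element that has at least $k$ larger and at least $m$ smaller elements. With exactly $k+m+1$ elements at hand, this is selection. \emph{Yao's hypothesis} states that the cost stays the same when more elements are available. Yao proved it for $k=1$. Sch\"onhage, Paterson and Pippenger~\cite{SPP} showed that it would give a median algorithm with $2.5n+o(n)$ comparisons, far fewer than any known algorithm uses. To our knowledge it has been neither proved nor refuted; see~\cite{Dumitrescu,Paterson}.

Related work includes the median, whose leading constant lies between $2+2^{-80}$ and $2.95$~\cite{DZlower,DZupper}, and exact values for small $n$~\cite{Cremer}. Our starting point was the work of Gawrychowski, Suomela and Uzna\'nski~\cite{GSU} on the exact cost of finding a majority, which cites selection as a parallel line of research. Their constant $7/6$ was recently proved optimal by Qin, Sun and Wan~\cite{QSW}.

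\paragraph{Model.} The elements are distinct, algorithms are deterministic, and only comparisons are counted. The larger element \emph{wins} a comparison. We assume that an algorithm never asks a comparison whose outcome follows from earlier ones.

\paragraph{Contributions.} We give an algorithm showing that
\[V(n,k)=n+k\log(n/k)\pm O(k)\qquad\text{for }\log^3n\le k<n\]
(Theorem~\ref{thm:upper}). This removes the $\log\log$ factor from the gap left in~\cite{DZalpha}. We then prove that
\[n+k\log n-6k\le V(n,k)\le n+k\log n\qquad\text{for }k\ge2\text{ and }n\ge n_0(k)\]
(Theorem~\ref{thm:lower}). Hence for fixed $k$ the order of the larger elements does have to be paid for. It follows that Yao's hypothesis is false for every sufficiently large $k$ (Theorem~\ref{thm:yao}).

Several ingredients are known. Lemma~\ref{lem:count} is the argument of~\cite{FG}, in the weight-function form of~\cite{DHUZ}. Letting the heavier tree win and promoting heavy roots is a classical adversary strategy~\cite{Hyafil,Kirkpatrick,Knuth}. Tournament blocks and pivots are used for selection in~\cite{DZalpha}, and the pairing step in Theorem~\ref{thm:yao} comes from~\cite{SPP}. The new ideas are the level-by-level exploration in Section~\ref{sec:alg} and the exchange argument in Section~\ref{sec:strong}.

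\section{Preliminaries}

We use the following result of Blum et al.~\cite{BFPRT}.

\begin{lemma}[linear selection]\label{lem:linear}
For any $b\le m$, the $b$ largest of $m$ elements, and the smallest among them, can be found with $O(m)$ comparisons.
\end{lemma}

A \emph{position} is the sequence of comparisons made so far, together with the partial order they imply. An \emph{up-set} is a set that contains everything above each of its members. It is standard that a selection algorithm can stop only when its output is comparable to all other elements. At that point there is exactly one up-set of size $k$, and its complement has exactly one maximal element.

Fix an up-set $U$. A comparison is \emph{needed} for $U$ if it is the first one that its loser lost to an element outside $U$. Let $\waste(U)$ be the number of all other comparisons. In particular, every comparison won by a member of $U$ is counted in $\waste(U)$.

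An element has lost to an element outside $U$ exactly when it is a non-maximal element of the complement of $U$. So after $T$ comparisons, if the complement has $c(U)$ maximal elements,
\begin{equation}\label{eq:waste}
\waste(U)=T+c(U)-(n-|U|).
\end{equation}
Enlarging $U$ cannot increase the number of needed comparisons, so $\waste$ is monotone in $U$. Every up-set of size at most $k$ extends to one of size $k$.

\begin{lemma}[counting]\label{lem:count}
Let $W=\sum_U 2^{\waste(U)}$, summed over the up-sets of size $k$ in some position. From this position an adversary can force the total number of comparisons to be at least $n-k-1+\log W$.
\end{lemma}

\begin{proof}
Consider the next comparison and an up-set $U$ of size $k$. If $U$ contains exactly one of the two elements, then it remains an up-set when that element wins, and its waste grows by one. Otherwise it remains an up-set under both answers, and its waste does not decrease. The two new values of $W$ therefore add up to at least $2W$, so the adversary can keep $W$ from decreasing. By~\eqref{eq:waste}, if the algorithm stops after $T$ comparisons, the final value is $2^{T-(n-k-1)}$.
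\end{proof}

In the initial position this gives the lower bound in~\eqref{eq:classical}.

\section{Algorithm}\label{sec:alg}

We store the elements in binomial trees~\cite{Vuillemin}. A tree of rank $0$ is a single element. To \emph{link} two trees of rank $r$, we compare their roots and attach the loser to the winner, which gives a tree of rank $r+1$. A \emph{cut} undoes the last link at the root and costs no comparison.

Comparisons other than links are called \emph{tests}. The \emph{charge} of a computation is its number of cuts and tests. We start with $n$ trees, so the number of links is less than $n$ plus the number of cuts. Hence the total number of comparisons is less than $n$ plus the charge.

The procedure $\Extract(F,k)$ reports the $k$ largest elements of a forest $F$ with $N$ elements. It replaces each reported element by a \emph{dummy} that is smaller than everything else, so $N$ does not change.

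The idea is as follows. An element should be charged about $\log(N/k)$ cuts, so we cannot afford to dismantle many trees whose roots turn out not to be among the $k$ largest. We choose a high pivot and dismantle the trees above it one level at a time, starting with their largest subtrees. There are two outcomes.
\begin{enumerate}
\item[(i)] Few further elements exceed the pivot. Then we reach the bottom and extract a constant fraction of the $k$ elements.
\item[(ii)] Many elements exceed the pivot. Then most of them head small trees, and the cuts saved on these pay for a recursive call.
\end{enumerate}

Let $\Lambda=\lfloor\log n\rfloor+1$. The parameters are a large integer constant $L$, $k_0=4^{L+2}$, and $\varepsilon=1/k_0$.

\paragraph{The case $k\le k_0\Lambda$.} Link until all ranks are distinct, and play a knockout tournament on the at most $\Lambda$ roots. Then do the following $k$ times. Isolate the winner by cuts, report and replace it, link the pieces back into one tree, and replay the tournament. The charge is at most
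\begin{equation}\label{eq:base}
\Lambda+k(\log N+\log\Lambda+1).
\end{equation}

\paragraph{The case $k>k_0\Lambda$.} Let $r=\lfloor\log(N/k)\rfloor$ and
\[g_j=\max\bigl(\lceil j/2\rceil,\;j-\lfloor\log k\rfloor\bigr).\]
Note that $g_0=0$, $g_j\le j$ and $g_j-g_{j-1}\in\{0,1\}$.

\begin{enumerate}
\item Cut and link until no rank exceeds $r$ and the ranks below $r$ are distinct. The number of trees of rank $r$ is then in $[k,2k)$.
\item Select the $b=\lceil\varepsilon k\rceil$ largest roots of rank $r$, and let $p$ be the smallest of them. Mark their trees \emph{open}, the other trees of rank $r$ \emph{closed}, and the trees of smaller rank \emph{pending}.
\item For each level $j=1,\dots,r$, cut every open tree once. The half containing the root stays open and the other half becomes pending. Then apply the first applicable rule below, until neither applies.
\begin{enumerate}
\item If a pending tree has rank $r-g_j$, test its root against $p$. If the root is smaller, close the tree. Otherwise cut $j-g_j$ times at the root, mark the part containing the root open, and leave the other parts pending. If there are now $\lfloor k/2\rfloor$ open trees, \emph{abort} step~3.
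\item If two pending trees have equal rank, link them.
\end{enumerate}
\item Let $u$ be the number of open trees, and let $F'$ consist of the open and pending trees. If step~3 was aborted, call $\Extract(F',u)$. Otherwise cut $F'$ into single elements and extract its $u$ largest by Lemma~\ref{lem:linear}.
\item Call $\Extract(F,k-u)$ on the whole current forest.
\end{enumerate}

During level $j$, after its initial cuts, the open trees have rank $r-j$ and the pending trees have rank at most $r-g_j$. When the level is completed, the pending trees have distinct ranks below $r-g_j$. Both facts follow by induction on $j$.

\begin{lemma}
$\Extract(F,k)$ reports the $k$ largest elements of $F$.
\end{lemma}

\begin{proof}
The first case is clear. In the second, the $u$ open roots are at least $p$, and every element of a closed tree is smaller than $p$. So the $u$ largest elements of $F$ lie in $F'$. Since $1\le b\le u\le k/2$, induction on $k$ finishes the proof.
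\end{proof}

\begin{lemma}\label{lem:round}
There is a constant $c$, independent of $L$, with the following property. If step~3 is not aborted, steps 1--4 have charge at most $ck+ur$. If it is aborted at level $j$, steps 1--3 have charge at most $ck+uj-Lk/4$, and $F'$ has at most $3N2^{-j}$ elements.
\end{lemma}

\begin{proof}
Steps 1 and 2 have charge $O(k)$. In step~3, at most $k/2$ tests open a tree.

Next consider the tests that close a tree at level $j$. Each removes $2^{r-g_j}$ pending elements. There are fewer than $2\cdot2^{r-g_j}$ pending elements when the level begins, and its initial cuts add at most $(k/2)2^{r-j}$. Nothing else adds any. So the number of these tests is at most
\[2+\tfrac k2\,2^{g_j-j}\le 3+\tfrac k2\,2^{-\lfloor j/2\rfloor}.\]
Since $r<\Lambda<k$, the sum over all levels is $O(k)$.

Now let $j$ be the last level started, with $j=0$ if $r=0$. A root opened at level $i$ accounts for $j-g_i$ cuts in step~3, where $i=0$ for the roots opened in step~2. So there are at most $uj$ such cuts.

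The total number of open and pending elements never grows. For $j\ge1$, when level $j$ began it was at most
\[\tfrac k2\,2^{r-j+1}+2^{r-g_{j-1}}\le 3k\,2^{r-j}\le3N2^{-j}.\]
If step~3 is not aborted, then $j=r$ and $F'$ has at most $3k$ elements (trivially so if $r=0$). Step~4 then has charge $O(k)$, which proves the first claim.

Suppose that step~3 is aborted. After step~2, fewer than $(b+1)2^r$ elements are open or pending. So there are at most $(b+1)2^i$ open trees at level $i$. Hence at most $(b+1)4^L\le3k/16$ roots are opened by level $2L$. At least $k/4$ of the $\lfloor k/2\rfloor$ open roots are opened later, and each of them has $g_i\ge L$. So step~3 makes at most $uj-Lk/4$ cuts.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $1\le k<n$ we have $V(n,k)\le n+k\log(n/k)+O(k+\log^3n)$.
\end{theorem}

\begin{proof}
Take an integer $L\ge4c+16$ and a constant $C\ge\max(3+c/\varepsilon,\,1+2\log k_0)$. We prove by induction on $k$ that the charge of $\Extract(F,k)$ is at most
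\[G(N,k)=k\log N+h(k)+Ck+\Lambda,\qquad\text{where } h(k)=k\log\frac{k+\Lambda^3}{k^2}.\]
If $k\le k_0\Lambda$, then $h(k)\ge k(\log\Lambda-2\log k_0)$, and the claim follows from~\eqref{eq:base}.

For $0<x<k$ we have $h(x)/x\le h(k)/k+2\log(k/x)$. Together with $h(k)\ge-k\log k$, this gives
\[h(k-u)\le h(k)+u\log k+3u,\qquad h(u)+h(k-u)\le h(k)+2k.\]
If step~3 is not aborted, then $u\ge\varepsilon k$, and the charge is at most
\[ck+u\log(N/k)+G(N,k-u)\le G(N,k)+ck-(C-3)u\le G(N,k).\]
If it is aborted at level $j$, the charge is at most
\begin{align*}
ck+uj-\tfrac{Lk}4+G(3N2^{-j},u)+G(N,k-u)
&\le G(N,k)+ck-\tfrac{Lk}4+2u+2k+\Lambda\\
&\le G(N,k)+\bigl(c+4-\tfrac L4\bigr)k\le G(N,k).
\end{align*}
This completes the induction. Finally,
\[G(n,k)=k\log(n/k)+k\log(1+\Lambda^3/k)+Ck+\Lambda,\]
and the second term is $O(\Lambda^3)$. To solve the selection problem, extract $k+1$ elements and find their minimum with $k$ more comparisons.
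\end{proof}

\section{Lower bound}

Fix $k\ge2$, a correct algorithm, and $n>8k$. Put $\mu=n/(8k)$. We first describe an explicit adversary that nearly recovers the classical lower bound. We then show that any algorithm facing it must either sort the $k$ largest elements or allow the adversary to change its mind profitably.

\subsection{A lower bound of $n+k\log(n/k)-O(k)$}

Every element is \emph{fresh}, \emph{dead}, or a \emph{top}, and $S$ denotes the set of tops. A \emph{root} is a maximal element among the non-tops. The fresh elements are organized into trees. Initially every element is fresh and forms its own tree.

The adversary distinguishes four kinds of comparisons.
\begin{enumerate}
\item \emph{Growth: two fresh roots.} The root of the larger tree wins, with ties broken arbitrarily. The loser becomes its \emph{child}, and the trees are joined.
\item \emph{Merge: two roots, at least one dead.} If one of them is fresh, it wins. Between two dead roots the answer is arbitrary for now; we specify it in Section~\ref{sec:strong}.
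\item \emph{Sorting: two tops.} Number the tops in order of creation. Answer according to the majority of the linear orders on $\{1,\dots,k\}$ that agree with all earlier sorting answers.
\item \emph{Idle: anything else.} If one element is a top, it wins. Otherwise one of them is not a root, and such an element loses. If the loser is fresh, its whole tree becomes dead.
\end{enumerate}
Let $s$ and $i$ count the sorting and idle comparisons so far. After each comparison, while $|S|<k$ and some fresh tree has size at least $\mu2^{-i/(2k)}$, the adversary makes its root a top and the rest of the tree dead. Once $|S|=k$, all remaining fresh elements become dead. This ends the \emph{first phase} and begins the \emph{second}. We always consider positions after these updates.

The rules maintain two invariants. A fresh element has lost no comparison except the one to its parent, if it has a parent. A top loses only to tops, so $S$ is an up-set and its order is generated by the sorting comparisons. In particular, if $k$ tops form a chain, then $s\ge\log k!$.

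The word \emph{child} always refers to growth comparisons, even after the elements have died. Let $\deg(x)$ be the number of children of $x$. Its \emph{weight} $w(x)$ is one plus the total weight of its children. Put $B=1+\log(k\log n)$.

\begin{lemma}\label{lem:child}
Every element satisfies $\deg(x)\ge\log w(x)$. Moreover, suppose that $\deg(x)\le k\log n$, that $w(x)\ge2^{a+1}$, and that at most $a$ children of $x$ are marked. Then some unmarked child has weight at least $w(x)2^{-a-B}$.
\end{lemma}

\begin{proof}
Acquiring a child at most doubles the weight of $x$, and a child's weight never changes afterwards. This gives the first claim. By induction over the children in order of arrival, it also shows that one plus the total unmarked weight is at least $w(x)2^{-a}$. So the unmarked children weigh at least $w(x)2^{-a-1}$ in total, and we take the heaviest.
\end{proof}

\begin{lemma}\label{lem:fresh}
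In the first phase the algorithm cannot stop. Furthermore, for every $j\le k$,
\[\sum_R\ \prod_{x\in R}w(x)\ge\mu^j,\]
where $R$ ranges over the sets of $j$ fresh roots.
\end{lemma}

\begin{proof}
The trees of the tops have total size at most $2k\mu$. The trees killed by idle comparisons have total size at most $\mu\sum_{q\ge0}2^{-q/(2k)}\le4k\mu$. So at least $2k\mu$ elements are fresh, in trees of size less than $\mu$. There are thus more than $k$ maximal elements, and the algorithm cannot stop. Choosing $j$ distinct fresh roots one at a time, the available weight is always at least $k\mu$. The sum is therefore at least $(k\mu)^j/j!\ge\mu^j$.
\end{proof}

\begin{lemma}\label{lem:honest}
In every position, the sum $W$ of Lemma~\ref{lem:count} is at least $\mu^k2^{s+i/2}$.
\end{lemma}

\begin{proof}
We track $\waste(S)$ using~\eqref{eq:waste}. A growth or merge comparison removes one root and leaves the waste unchanged. A sorting or idle comparison removes no root and adds one to the waste. When a fresh root $x$ joins $S$, all its children become roots, so the waste grows by at least $\deg(x)$. Consequently, for any set $R$ of fresh roots,
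\[\waste(S\cup R)\ge s+i+\sum_{x\in S\cup R}\deg(x).\]
Every top has weight at least $\mu2^{-i/(2k)}$. Now sum over all $R$ of size $k-|S|$, and apply Lemmas~\ref{lem:child} and~\ref{lem:fresh}. In the second phase only $R=\emptyset$ occurs.
\end{proof}

Already this gives $V(n,k)\ge n-k-1+k\log\mu$.

\subsection{A stronger lower bound}\label{sec:strong}

Call a position \emph{winning} if $W\ge\mu^kk!$. If the adversary reaches one, it abandons the rules above and follows Lemma~\ref{lem:count}. We will show that a winning position is always reached when $n$ is large. Put
\[K=\lceil2\log k!\rceil,\qquad d=\log\mu-K,\qquad E=k^2(K+B)+(k+1)K,\]
and assume that
\begin{equation}\label{eq:large}
d\ge4Ek^{2K}+1.
\end{equation}

Suppose, for a contradiction, that no position of the play is winning. By Lemma~\ref{lem:honest},
\[s<\log k!\qquad\text{and}\qquad s+i<K\]
hold throughout. So every top has weight at least $2^d$. Every top also has at most $k\log n$ children, because otherwise $\waste(S)>k\log n\ge\log(\mu^kk!)$.

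For a top $u$, let $J(u)$ be the number of its children that have lost a second comparison. This measures the work that the algorithm has invested in the belief that $u$ is among the $k$ largest elements. That work is wasted if the adversary demotes $u$.

\begin{lemma}\label{lem:start}
When the second phase begins, $J(u)\le K$ for every top $u$.
\end{lemma}

\begin{proof}
In the first phase, any set $R$ of $k$ fresh roots is an up-set that contains no top. The growth comparisons won by members of $R$ count towards $\waste(R)$, and so do the second losses of the children of tops. Lemma~\ref{lem:fresh} gives $W\ge\mu^k2^{\sum_uJ(u)}$, so $\sum_uJ(u)<\log k!$. The comparison that ends the phase adds at most one to this sum.
\end{proof}

The next lemma says that little work can be invested in a top as long as some heavy root could replace it.

\begin{lemma}[exchange]\label{lem:exchange}
In the second phase, let $y$ be a root with $w(y)\ge2^{d-j}$, where $j\ge0$. Every top $u$ that is not above $y$ satisfies $J(u)<kj+E$.
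\end{lemma}

\begin{proof}
Let $X$ consist of $u$ and the tops below it, and put $D=d-j-k(K+B)$. We first find a path $Y=\{y_1,y_2,\dots\}$ with $y_1=y$ and the following properties:
\begin{itemize}
\item $|Y|\le|X|$;
\item each $y_{q+1}$ is a child of $y_q$ and has lost no other comparison;
\item $\sum_q\deg(y_q)\ge|X|D$.
\end{itemize}

If $D\le0$, take $Y=\{y\}$. Otherwise we extend the path greedily. Since $y_q$ is not a top, none of its children has been a root since losing to it. Any further loss of such a child was therefore idle, and fewer than $K$ children have one. Mark these children. As long as $q<|X|$ and $\deg(y_q)\le k\log n$, Lemma~\ref{lem:child} supplies an unmarked child $y_{q+1}$, and we maintain
\[w(y_q)\ge2^{d-j-(q-1)(K+B)}\ge2^{D+K+B}.\]
If the path reaches length $|X|$, each of its elements has at least $D$ children. If it stops earlier, its last element alone has more than $k\log n\ge|X|D$ children.

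The set $U=(S\setminus X)\cup Y$ has size at most $k$. It is an up-set: $S\setminus X$ is one, everything above $y$ is a top outside $X$, and each later path element has lost only to its predecessor.

The growth comparisons won by members of $U$ count towards $\waste(U)$. So do the second losses of the children of $u$, because their first losses were to $u\notin U$. A second loss is never a growth comparison, so nothing is counted twice. Hence
\[\waste(U)\ge(k-|X|)d+|X|D+J(u)\ge kd-kj-k^2(K+B)+J(u).\]
If $J(u)\ge kj+E$, this is at least $kd+(k+1)K=k\log\mu+K$. The position would then be winning.
\end{proof}

It remains to keep heavy replacements available. In the second phase, call a top \emph{settled} if it and all tops above it are comparable to every top. A settled top stays settled, and it lies above all unsettled tops.

Since $s<\log k!$, the tops never form a chain, so unsettled tops exist. A unique maximal one among them would be settled. Hence there are always at least two \emph{maximal unsettled} tops.

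Call a root \emph{free} if at most one unsettled top lies above it. We now complete the description of the adversary:
\begin{quote}
In a merge during the second phase, a free root beats a root that is not free. In all other cases the heavier root wins, with ties broken arbitrarily.
\end{quote}
A merge does not change the order on $S$ or the set of tops above any surviving root. So a merge never decreases the largest weight of a free root.

\begin{lemma}\label{lem:period}
Throughout the second phase, every unsettled top $u$ satisfies $J(u)\le4Ek^{2K}$.
\end{lemma}

\begin{proof}
The sorting and idle comparisons divide the second phase into at most $K$ periods, each consisting only of merges. Define $a_0=K$ and $a_{q+1}=k^2(a_q+2E)$. Since $K\le E$ and $k^2\ge4$, induction gives $a_q+3E\le4Ek^{2q}$. By~\eqref{eq:large}, $a_q+1\le d$ for all $q\le K$.

We use the following consequence of Lemma~\ref{lem:child}.
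\begin{itemize}
\item[$(*)$] Let $u$ be a maximal unsettled top with $J(u)\le a\le d-1$. Then $u$ has a child of weight at least $2^{d-a-B}$ that has lost only to $u$. This child is a root, and $u$ is the only unsettled top above it.
\end{itemize}

Number the periods from $0$. We show that if all unsettled tops satisfy $J\le a_q$ at the start of period $q$, then they satisfy $J\le a_{q+1}-1$ throughout it. Lemma~\ref{lem:start} provides the base case. The comparison that ends a period increases $J$ by at most one, so this suffices.

By $(*)$, at the start of the period there is a free root of weight at least $2^{d-a_q-B}$. By the merge rule, such a root $y$ exists at every moment of the period. Fix one such moment. Lemma~\ref{lem:exchange} shows that every unsettled top not above $y$ satisfies
\[J\le a':=k(a_q+B)+E.\]

At most one unsettled top $u_0$ lies above $y$. If it exists, choose a maximal unsettled top $u'\ne u_0$. Then $J(u')\le a'\le a_{q+1}\le d-1$. By $(*)$, $u'$ has a child of weight at least $2^{d-a'-B}$ that is a root and is not below $u_0$. A second application of Lemma~\ref{lem:exchange} gives $J(u_0)\le k(a'+B)+E$.

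Finally, since $k^2B\le E$ and $kB+1\le E$,
\[a'\le k(a'+B)+E\le k^2a_q+(k+3)E-1\le a_{q+1}-1.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that, if $k\ge2$ and $\log\log n\ge Ck\log^2k$, then
\[V(n,k)\ge n+k\log n-6k.\]
\end{theorem}

\begin{proof}
We have $k^{2K}=2^{O(k\log^2k)}$ and $E=O(k^3\log k+k^2\log\log n)$. So~\eqref{eq:large} holds when $C$ is large enough.

Suppose that no winning position is reached. By Lemma~\ref{lem:fresh}, the algorithm cannot stop in the first phase. In the second phase there are always two unsettled tops. Each has at least $d$ children, so by Lemma~\ref{lem:period} and~\eqref{eq:large} each has a child that has lost only once. These two children are distinct maximal elements of the complement of $S$. Since $S$ is an up-set of size $k$, the algorithm cannot stop in the second phase either. This is a contradiction.

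Hence a winning position is reached. By Lemma~\ref{lem:count} and $k!\ge(k/e)^k$,
\[V(n,k)\ge n-k-1+k\log\frac n{8k}+\log k!\ge n+k\log n-(4+\log e)k-1\ge n+k\log n-6k.\qedhere\]
\end{proof}

\subsection{Extra elements help}

\begin{theorem}\label{thm:yao}
For every sufficiently large $k$ there is an $m$ with the following property. Given $2k+m+1$ elements, one can find an element with at least $k$ larger and at least $m$ smaller ones using fewer than $V(k+m+1,k)$ comparisons. In particular, Yao's hypothesis is false.
\end{theorem}

\begin{proof}
Let $n_a=k+2^a(k+1)$, so that $n_{a+1}=2n_a-k$. Given $2n_a$ elements, compare them in pairs, and among the $n_a$ winners select the one with exactly $k$ larger winners. This takes $n_a+V(n_a,k)$ comparisons.

The selected element exceeds $n_a-k-1$ winners, their partners, and its own partner. So it has at least
\[m=2(n_a-k)-1=n_{a+1}-k-1\]
smaller elements. The number of elements used is $2n_a=2k+m+1$.

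If the theorem fails for $k$, then for every $a\ge0$ we have
\[V(n_{a+1},k)\le V(n_a,k)+n_a=V(n_a,k)+(n_{a+1}-n_a)+k.\]
Summing these inequalities, and using $n_0=2k+1$ and Lemma~\ref{lem:linear}, gives
\[V(n_a,k)\le n_a+ak+V(2k+1,k)\le n_a+k\log(n_a/k)+O(k).\]
For large $a$, Theorem~\ref{thm:lower} then forces $k\log k=O(k)$. This is false for all sufficiently large $k$.
\end{proof}

\section{Conclusions}

We have determined $V(n,k)$ up to $O(k)$ when $k\ge\log^3n$, and when $k\log^2k$ is at most a small multiple of $\log\log n$. The two answers differ by the cost of sorting the $k$ larger elements. We do not know where in the remaining range that cost disappears.

Our results do not improve the constant for the median. The counterexamples to Yao's hypothesis come from summing over many values of $m$, and the proof does not say which of them work. It therefore remains open whether extra elements help when $m=k$, and whether the median can be found with $2.5n+o(n)$ comparisons.

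\end{document}
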